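\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setenumerate{label={\upshape(\arabic*)},nosep}
\newlist{enur}{enumerate}{1}
\setlist[enur]{label={\upshape(\roman*)},nosep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\catmod}{\mathsf{mod}}
\DeclareMathOperator{\fl}{\mathsf{fl}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cok}{Cok}
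\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\LC}{LC}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ass}{\mathrm{ass}}
\newcommand{\Dfl}{\mathsf{D}^{b}_{\mathrm{fl}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{When are extension-closed subcategories determined by local cohomology?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative noetherian ring.
We study the subcategories of $\catmod R$ that are closed under extensions and direct summands,
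with no condition on kernels, images or cokernels.
We first show that, over a regular ring containing a field,
such a subcategory is Serre whenever its set of associated primes is specialization-closed,
and is a torsion-free class whenever its modules have dimension at most one.
Each of these properties characterizes regularity.
Next, over an unramified regular local ring of any dimension $d\ge1$,
we classify those whose modules are locally free on the punctured spectrum: there are exactly $2^d+2$.
We then classify all of them when $R$ is regular of dimension at most two and contains a field.
Among rings containing a field, these are the only ones that answer the question in the title.
Finally, we prove Takahashi's conjecture that a local ring
having only trivial extension-closed subcategories is an artinian hypersurface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

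Let $R$ be a commutative noetherian ring, and write $\catmod R$ for its category of finitely generated modules.
A long series of results describes subcategories of $\catmod R$ in terms of $\Spec R$,
under weaker and weaker closure conditions.
Gabriel \cite{Gab} classified the Serre subcategories by specialization-closed subsets,
and Takahashi \cite{Tak08} classified the torsion-free classes by arbitrary subsets.
By \cite{Tak08,SW,Eno}, an extension-closed subcategory is Serre if it is closed under cokernels,
and is a torsion-free class if it is closed under images.
Kobayashi and Saito \cite{KS} took up the KE-closed subcategories,
which are closed under kernels and extensions.
They proved that these are torsion-free classes when $\dim R\le1$,
and classified them over two-dimensional normal domains.
Their sequel \cite{KS2} classifies them over all $(S_2)$-excellent rings.

One class in this hierarchy remains.
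Call an additive subcategory \emph{E-closed} if it is closed under extensions and direct summands.
All the classes above are E-closed:
\[
\text{Serre}\ \Longrightarrow\ \text{torsion-free class}\ \Longrightarrow\
\text{KE-closed}\ \Longrightarrow\ \text{E-closed}.
\]
Much less is known about the last one.
Takahashi \cite{Tak11} studied when a nontrivial E-closed subcategory exists at all,
and \cite[Section 5]{IMST} examines particular modules from which the residue field
can be built by extensions and direct summands.
The classification theorems quoted above use kernels, images or cokernels to make modules smaller,
whereas an extension always makes them larger.

The aim of this paper is to classify E-closed subcategories.
Our first result says that over a regular ring the missing operations can often be recovered,
and that this is peculiar to regular rings.

\begin{thma}[$=$ Theorem \ref{thm:regular}]\label{A}
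The following are equivalent for a commutative noetherian ring $R$ containing a field.
\begin{enur}
\item $R$ is regular.
\item Every E-closed subcategory consisting of modules of finite length is Serre.
\item Every E-closed subcategory $\X$ such that $\Ass\X$ is specialization-closed is Serre.
\item Every E-closed subcategory consisting of modules of dimension at most one is a torsion-free class.
\end{enur}
\end{thma}

For instance, $k$ is a direct summand of an iterated extension of copies of
\emph{any} nonzero module of finite length over $k[[x_1,\dots,x_d]]$.
This is the first case of a classification that holds in every dimension.
For a local ring $(R,\mm,k)$, let $\fl R$ be the category of modules of finite length,
and $\catmod_0R$ that of finitely generated modules which are locally free on the punctured spectrum.

\begin{thma}[$=$ Theorems \ref{thm:derived} and \ref{thm:punctured}]\label{B}
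Let $R$ be an unramified regular local ring of dimension $d\ge1$.
\begin{enumerate}
\item The E-closed subcategories of the bounded derived category $\Dfl(R)$ of complexes with finite length cohomology
correspond bijectively to the subsets of $\mathbb Z$.
\item There are exactly $2^d+2$ E-closed subcategories contained in $\catmod_0R$.
They are $0$, $\fl R$ and
\[
\X_\Sigma:=\{M\in\catmod_0R\mid H^i_\mm(M)=0\text{ for all $i<d$ with $i\notin\Sigma$}\},
\qquad \Sigma\subseteq\{0,\dots,d-1\}.
\]
\end{enumerate}
\end{thma}

In other words, if $M\in\catmod_0R$ and $H^i_\mm(M)\ne0$,
then the syzygy $\Omega^ik$ is a direct summand of an iterated extension of copies of $M$.
The subcategories in (1) that are closed under both shifts are the two given by the Hopkins--Neeman theorem \cite{Hop,Nee}.
The resolving subcategories in (2) are covered by Dao and Takahashi \cite{DT}.

Theorem \ref{B} suggests the invariant
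\[
\LC(\X):=\{(\pp,i)\in\Spec R\times\mathbb Z\mid H^i_{\pp R_\pp}(M_\pp)\ne0\text{ for some }M\in\X\}.
\]
It refines both $\Ass\X$ and the depth function used in \cite{KS2}.
We determine when it is a complete invariant.

\begin{thma}[$=$ Theorems \ref{thm:dim2} and \ref{thm:LC}]\label{C}
Let $R$ be a commutative noetherian ring containing a field.
Every E-closed subcategory $\X$ of $\catmod R$ is determined by $\LC(\X)$
if and only if $R$ is regular and $\dim R\le2$.
In this case, the E-closed subcategories correspond bijectively to the admissible pairs of subsets of $\Spec R$
(see Definition \ref{dfn:adm}).
\end{thma}

In large dimensions, new invariants of a topological nature appear.
Over a polynomial ring, uncountably many E-closed subcategories can share the same set $\LC(\X)$
(Example \ref{ex:abelian}).

Lastly, the subcategories $0$, $\add R$ and $\catmod R$ are called \emph{trivial}.
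The following was conjectured by Takahashi \cite{Tak11},
who proved it for several classes of rings, including stretched Gorenstein rings.

\begin{thma}[$=$ Theorem \ref{thm:conj}]\label{D}
A commutative noetherian local ring has only trivial E-closed subcategories
if and only if it is an artinian hypersurface.
\end{thma}

The key to the results on regular rings is that an infinitesimal translation of the coordinates
turns a module into an iterated self-extension.
We combine this with a lemma that glues factorizations along a short exact sequence.
The outcome, Theorem \ref{thm:nil}, takes the place of the tensor nilpotence theorem of \cite{Hop,Nee} and uses no shifts.
The converse statements and Theorem \ref{D} have short proofs,
based on the test modules of Briggs, Grifo and Pollitz \cite{BGP}.
Our method needs coordinates, and we do not know whether Theorem \ref{B} holds for ramified regular local rings.

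\medskip\noindent
{\bf Conventions.}
Rings are commutative and noetherian, and modules are finitely generated unless we say otherwise.
Subcategories are full and closed under isomorphisms.
Complexes are indexed cohomologically.
We call a regular local ring \emph{unramified} if its completion is $V[[x_1,\dots,x_n]]$,
where $V$ is a field or a complete discrete valuation ring.
This includes all regular local rings that contain a field or are unramified in the usual sense.
We put $\Ass\X:=\bigcup_{M\in\X}\Ass M$ and
$\catmod^\ass_\Phi R:=\{M\mid\Ass M\subseteq\Phi\}$.

\section{Preliminaries: extensions and factorizations}

In this section, we collect the operations that are available in an E-closed subcategory over any ring $R$.

\begin{dfn}
An additive subcategory of $\catmod R$, or of a triangulated category, is \emph{E-closed}
if it is closed under extensions and direct summands.
We write $\gen{\mathcal G}$ for the smallest E-closed subcategory containing $\mathcal G$.
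A homomorphism \emph{factors through $\X$} if it factors through some object of $\X$.
\end{dfn}

The modules annihilated by a half exact functor form an E-closed subcategory.
In particular, $\LC(\gen{\mathcal G})=\LC(\mathcal G)$.

\begin{fct}\label{fct:ass}
Let $M\in\catmod R$.
\begin{enumerate}
\item $M$ has a finite filtration each of whose factors lies in $\catmod^\ass_{\{\pp\}}R$ for some $\pp\in\Ass M$
\cite[Fact 4.5]{KS}.
\item If $R\to S$ is flat, then $\Ass_S(M\otimes_RS)=\bigcup_{\pp\in\Ass M}\Ass_S(S/\pp S)$
\cite[Theorem 23.2]{Mat}.
\end{enumerate}
\end{fct}

The following sequence is familiar over principal ideal domains.

\begin{lem}\label{lem:seq}
For nonzerodivisors $f,h$ of a ring $S$, there is an exact sequence
\[
0\to S/(fh)\to S/(f)\oplus S/(fh^2)\to S/(fh)\to0 .
\]
\end{lem}
\begin{proof}
The maps are $a\mapsto(a,ha)$ and $(b,c)\mapsto hb-c$.
The first is injective, the second is surjective, and their composite is zero.
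If $hb-c=fhe$, then $(b,c)$ is the image of $b-fe$.
\end{proof}

\begin{lem}[Gluing]\label{lem:glue}
Let $\X$ be an E-closed subcategory of $\catmod R$, and let $0\to A\xrightarrow{i}G\xrightarrow{q}E\to0$ be exact in $\catmod R$.
Let $s\colon L\to G$ and $r\colon G\to L'$ be homomorphisms, where $L'$ need not be finitely generated.
If $qs$ and $ri$ factor through $\X$, then so does $rs$.
\end{lem}
\begin{proof}
Write $qs$ as $L\to X'\to E$ and $ri$ as $A\to X\to L'$, with $X,X'\in\X$.
Pull the sequence back along $X'\to E$ to get $0\to A\to G_1\to X'\to0$.
Then $s$ lifts to $G_1$.
Now push out along $A\to X$ to get $0\to X\to G_2\to X'\to0$.
The composite $G_1\to G\xrightarrow{r}L'$ factors through $G_1\to G_2$.
Thus $rs$ factors through $G_2\in\X$.
\end{proof}

For an E-closed subcategory $\X$ and a module $L$, consider the ideal
\[
\fa_\X(L):=\{c\in R\mid c\cdot\id_L\text{ factors through }\X\}.
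\]
We have $L\in\X$ if and only if $\fa_\X(L)=R$.
For a flat homomorphism $R\to S$, we put $\X_S:=\gen{X\otimes_RS\mid X\in\X}\subseteq\catmod S$.

\begin{lem}[Descent]\label{lem:descent}
Let $R\to S$ be flat. If $L\otimes_RS\in\X_S$, then $\fa_\X(L)S=S$.
Consequently, $L\in\X$ if the hypothesis holds for one faithfully flat $S$,
or for all localizations at maximal ideals, or for all completions at maximal ideals.
\end{lem}
\begin{proof}
Let $\mathcal Z$ be the class of $R$-modules $Z$, not necessarily finitely generated,
such that every homomorphism from a finitely generated module to $Z$ factors through $\X$.
It is closed under direct summands.
Since $S$ is a filtered colimit of finite free $R$-modules, $X\otimes_RS\in\mathcal Z$ for all $X\in\X$.

We claim that $\mathcal Z$ is closed under extensions.
Let $0\to Z'\to Z\to Z''\to0$ be exact with $Z',Z''\in\mathcal Z$,
and let $s\colon K\to Z$ be a homomorphism with $K$ finitely generated.
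The composite $K\to Z''$ factors through $\X$, so after a pullback we may assume that $Z''\in\X$.
Choose a finitely generated submodule $G\subseteq Z$ that contains $s(K)$ and maps onto $Z''$.
Lemma \ref{lem:glue}, applied to $0\to G\cap Z'\to G\to Z''\to0$ and the inclusion $r\colon G\to Z$,
shows that $s$ factors through $\X$.

Hence $\X_S\subseteq\mathcal Z$, and the natural map $L\to L\otimes_RS$
factors through some $\varphi\colon L\to X$ with $X\in\X$.
Then $\varphi\otimes_RS$ is a split monomorphism.
So the cokernel $C$ of $\Hom_R(X,L)\to\End_R(L)$ satisfies $C\otimes_RS=0$.
This gives $(\ann C)S=S$, and $\ann C\subseteq\fa_\X(L)$.
\end{proof}

\section{Infinitesimal translations of modules}

In this section, we produce self-extensions by changing the action of a variable by a nilpotent operator.
The first result is valid over any ring.
It is in the spirit of the lemma of Happel and Ringel \cite[Lemma 4.1]{HR} on hereditary algebras.

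\begin{prp}\label{prp:deform}
Let $C$ be a complex of modules over a ring $A$, and let $u,v$ be commuting chain endomorphisms of $C$ with $u-v$ nilpotent.
Write $C_u$ for the complex of $A[t]$-modules obtained by letting $t$ act on $C$ as $u$, and define $C_v$ likewise.
Then $C_v$ is a direct summand of a complex having a finite filtration with all factors isomorphic to $C_u$.
\end{prp}
\begin{proof}
Let $B$ be the commutative ring of endomorphisms generated by $u$ and $v$, and suppose $(v-u)^N=0$ with $N\ge1$.
The polynomial $(t-u)^N\in B[t]$ vanishes at $v$.
Hence $(t-u)^N=fh$, where $f=t-v$ and $h$ is monic.
For a monic $g\in B[t]$, put $C(g):=C\otimes_BB[t]/(g)$.
Then $C(t-u)=C_u$ and $C(f)=C_v$.
Since $B[t]/(g)$ is $B$-free, Lemma \ref{lem:seq} gives an exact sequence
\[
0\to C(fh)\to C_v\oplus C(fh^2)\to C(fh)\to0 .
\]
For the same reason, the powers of $t-u$ filter $C(fh)$ with $N$ factors $C_u$.
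\end{proof}

\begin{rmk}
It follows that an $A[t]$-module killed by a power of $t$ generates the same E-closed subcategory
as its underlying $A$-module with $t$ acting as zero.
So the E-closed subcategories of $t$-power torsion $A[t]$-modules correspond bijectively to those of $\catmod A$.
This is an analogue of Kashiwara's equivalence for $D$-modules.
\end{rmk}

For the rest of this section, $R=V[[x_1,\dots,x_n]]$, where $V$ is a field or a complete discrete valuation ring.
We fix an E-closed subcategory $\X$ of $\catmod R$.

Let $\N$ be the category of $V[y_1,\dots,y_n]$-modules which are finite free over $V$ and on which every $y_i$ is nilpotent.
We regard $V$ as an object of $\N$ with $y_iV=0$.
Every object of $\N$ has a finite filtration with factors $V$.
For $W,W'\in\N$, let $y_i$ act on $W\otimes W':=W\otimes_VW'$ as $y_i\otimes1+1\otimes y_i$.
This is the usual tensor product of representations of the additive group.

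\begin{dfn}
For $M\in\catmod R$ and $W\in\N$, let $M*W$ be the $R$-module $M\otimes_VW$ on which $g\in R$ acts as
\[
g(x+y)=\sum_\alpha(\partial^{[\alpha]}g)\otimes y^\alpha .
\]
Here $\partial^{[\alpha]}$ denotes the Hasse derivative, and only finitely many terms act nontrivially.
\end{dfn}

The bifunctor $*$ is exact in each variable, and there are natural isomorphisms
\[
M*V\cong M,\qquad (M*W)*W'\cong M*(W\otimes W').
\]
In particular, $M*W$ has a finite filtration with factors $M$, and so $\X*W\subseteq\X$. Therefore:
\begin{equation}\label{eq:star}
\text{if a homomorphism $u$ factors through $\X$, then so does $u*W$.}
\end{equation}
This allows us to differentiate a factorization.

\begin{lem}\label{lem:diff}
Divide the variables of $R$ into two groups $t_1,\dots,t_e$ and $z_1,\dots,z_c$, and let $N\ge1$.
Put $A:=R/(z_1,\dots,z_c)=V[[t]]$ and $B:=R/(z_1^N,\dots,z_c^N)$.
For $g\in A$, define $u_g\colon A\to B$ by $u_g(1)=g\cdot(z_1\cdots z_c)^{N-1}$.
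Suppose that $u_g$ factors through $\X$, and that some coefficient of $g$ is a unit of $V$.
Then $u_1$ factors through $\X$.
\end{lem}
\begin{proof}
Suppose that the coefficient of $t^\alpha$ is a unit, and take $r>\max\alpha_i$.
Let $W=V[y_1,\dots,y_e]/(y_1^r,\dots,y_e^r)$, where $y_i$ corresponds to $t_i$ and the remaining $y$'s act as zero.
For $D\in\{A,B\}$, the module $D*W$ is the ring $D[y]/(y_1^r,\dots,y_e^r)$, with $R$ acting through $t\mapsto t+y$.
This substitution is an automorphism of that ring fixing $y$ and $z$.
Hence $D*W$ is a direct sum of copies of $D$, generated by the monomials $y^\beta$.
We have
\[
g(t)=\sum_\beta(\partial^{[\beta]}g)(t+y)\,(-y)^\beta .
\]
Thus the component of $u_g*W$ from the summand generated by $1$ to the one generated by $y^\alpha$
is $\pm u_{\partial^{[\alpha]}g}$.
It factors through $\X$ by \eqref{eq:star}, and $\partial^{[\alpha]}g$ is a unit of $A$.
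\end{proof}

The next theorem is our main tool for modules of positive dimension.

\begin{thm}\label{thm:nil}
Suppose that $V=k$ is a field, and let $L\in\catmod R$.
If $L*f$ factors through $\X$ for some nonzero morphism $f$ of $\N$, then $L\in\X$.
\end{thm}
\begin{proof}
Let $\J$ be the class of morphisms $f$ of $\N$ such that $L*f$ factors through $\X$.
It is a two-sided ideal, and by \eqref{eq:star} it is closed under tensoring with objects of $\N$.
Let $W^\vee$ be the $k$-dual of $W\in\N$, with each $y_i$ acting by minus its transpose.
Then
\begin{equation}\label{eq:adj}
\Hom_\N(W,W')\cong\Hom_\N(k,W^\vee\otimes W').
\end{equation}
This isomorphism and its inverse are given by tensoring with an object and composing with a coevaluation or evaluation map.
Hence both preserve $\J$.

Take the least $j\ge0$ such that $\J$ contains a nonzero morphism between modules killed by $y_{j+1},\dots,y_n$.
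If $j=0$, this is a nonzero map of vector spaces.
Then $\id_k\in\J$, which means $L\in\X$.

Assume $j\ge1$.
By \eqref{eq:adj}, the ideal $\J$ contains an injection $k\to W$, where $W$ is a module over
$Q:=k[y_1,\dots,y_j]/(y_1^N,\dots,y_j^N)$ for some $N$.
As $Q$ is self-injective, every morphism $k\to Q$ extends to $W$, and so lies in $\J$.
Put
\[
Q':=k[y_1,\dots,y_{j-1}]/(y_1^N,\dots,y_{j-1}^N),\qquad P:=k[y_j]/(y_j^N).
\]
Both are self-dual, and $Q\cong Q'\otimes P$.
By \eqref{eq:adj} again, \emph{every} morphism $Q'\to P$ and \emph{every} morphism $P\to Q'$ lies in $\J$.

Lemma \ref{lem:seq} provides an exact sequence
\[
0\to P\xrightarrow{i}G\xrightarrow{q}P\to0,\qquad G:=k\oplus k[y_j]/(y_j^{2N-1}).
\]
Using the summand $k$ of $G$, define $s\colon Q'\twoheadrightarrow k\hookrightarrow G$
and $r\colon G\twoheadrightarrow k\hookrightarrow Q'$.
Then $qs$ and $ri$ lie in $\J$.
Applying the exact functor $L*-$ and Lemma \ref{lem:glue}, we get $rs\in\J$.
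But $rs$ is a nonzero endomorphism of $Q'$, which is killed by $y_j,\dots,y_n$.
This contradicts the choice of $j$.
\end{proof}

\section{Classifying E-closed subcategories over regular rings}

In this section, we prove Theorem \ref{B} (\S\ref{ss:punct})
and the assertions of Theorems \ref{A} and \ref{C} about regular rings (\S\ref{ss:one} and \S\ref{ss:two}).

\subsection{The punctured spectrum}\label{ss:punct}
Here $(R,\mm,k)$ is an unramified regular local ring of dimension $d\ge1$, with completion $V[[x_1,\dots,x_n]]$.

\begin{thm}\label{thm:derived}
The E-closed subcategories of $\Dfl(R)$ are precisely the subcategories
\[
\{C\in\Dfl(R)\mid H^i(C)=0\text{ for all }i\notin\Sigma\},\qquad\Sigma\subseteq\mathbb Z,
\]
and these are pairwise distinct.
\end{thm}
\begin{proof}
The listed subcategories are E-closed and distinct.
Let $\Y$ be E-closed, and put $\Sigma:=\{i\mid k[-i]\in\Y\}$.
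By truncations and composition series, $\Y$ contains every complex whose cohomology lies in degrees in $\Sigma$.
It remains to show that $C\in\Y$ and $H^i(C)\ne0$ imply $k[-i]\in\Y$.

We may assume that $C$ is a bounded complex of modules of finite length;
this is a standard consequence of the Artin--Rees lemma \cite[\S1.15]{Kel}.
Modules of finite length over $R$ are the same as $V[x_1,\dots,x_n]$-modules
that have finite length over $V$ and on which every $x_l$ is nilpotent.
Apply Proposition \ref{prp:deform} with $A=V[x_2,\dots,x_n]$, $u=x_1$ and $v=0$.
It shows that we remain in $\Y$ when we replace the action of $x_1$ on $C$ by zero.
Repeat this for $x_2,\dots,x_n$.
We obtain a complex in $\Y$ that has the same underlying complex of $V$-modules as $C$, and on which all $x_l$ act as zero.

Since $V$ is hereditary, this complex is isomorphic in the derived category to the direct sum of its shifted cohomology modules.
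If $V$ is a field, we are done.
Otherwise $(V/\pi^a)[-i]\in\Y$ for a uniformizer $\pi$ and some $a\ge1$.
Lemma \ref{lem:seq} with $f=\pi$ and $h=\pi^{a-1}$ then gives $k[-i]\in\Y$.
\end{proof}

The case of modules has a consequence that extends Auslander's rigidity theorem \cite{Aus},
for $M$ of finite length, to modules $Y$ that are not finitely generated.

\begin{cor}\label{cor:fl}
We have $\gen M=\fl R$ for every nonzero $M\in\fl R$.
Hence, for any $R$-module $Y$ and any single integer $i$,
the module $\Tor_i^R(M,Y)$ vanishes if and only if $\Tor_i^R(k,Y)$ does.
The same holds for $\Ext^i_R$.\qed
\end{cor}

\begin{prp}\label{prp:R}
If an E-closed subcategory $\X$ of $\catmod R$ contains a module $M$ of positive rank, then $R\in\X$.
\end{prp}
\begin{proof}
By Lemma \ref{lem:descent}, we may assume that $R=V[[x_1,\dots,x_n]]$.
Let $\qq$ be the prime ideal of $R$ generated by the maximal ideal of $V$.
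Then $R_\qq$ is a field or a discrete valuation ring, so $M_\qq$ has a nonzero free summand.
Thus there are maps $R\to M\to R$ whose composite is multiplication by an element $g\notin\qq$.
Now apply Lemma \ref{lem:diff} with $c=0$.
\end{proof}

\begin{thm}\label{thm:punctured}
The E-closed subcategories contained in $\catmod_0R$ are $0$, $\fl R$
and the subcategories $\X_\Sigma$ for $\Sigma\subseteq\{0,\dots,d-1\}$.
These are pairwise distinct.
\end{thm}
\begin{proof}
Each $\X_\Sigma$ is E-closed and contains $R$.
For $0\le i<d$, we have $\Omega^ik\in\X_\Sigma$ if and only if $i\in\Sigma$.
So the listed subcategories are distinct.

Let $\X\subseteq\catmod_0R$ be E-closed.
If all its modules have rank zero, then they have finite length, and Corollary \ref{cor:fl} applies.
Otherwise $R\in\X$ by Proposition \ref{prp:R}, and we assume this from now on.

Let $C$ be a bounded complex of finitely generated modules with $H^i(C)=0$ for $i<0$.
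Choose a bounded complex $P$ of finite free modules quasi-isomorphic to $C$, and put
\[
Z(C):=\Cok(P^{-1}\to P^0).
\]
This module is well defined up to free summands.
An exact triangle $C'\to C\to C''\to C'[1]$ of such complexes is represented by
a degreewise split exact sequence of such free complexes.
As $H^{-1}(C'')=0$, for these representatives we get an exact sequence
\begin{equation}\label{eq:Z}
0\to Z(C')\to Z(C)\to Z(C'')\to0 .
\end{equation}
Therefore
\[
\Y:=\{C\in\Dfl(R)\mid H^i(C)=0\text{ for }i<0,\text{ and }Z(C)\in\X\}
\]
is E-closed.
Let $\Sigma'\subseteq\mathbb Z$ be the set corresponding to $\Y$ under Theorem \ref{thm:derived}.

Take $M\in\catmod_0R$, and put $C_M:=\tau^{<d}\mathbf R\Gamma_\mm(M)$.
By local duality, $H^i_\mm(M)$ has finite length for $i<d$, so $C_M\in\Dfl(R)$.
Let $G$ be the cone of the natural morphism $C_M\to M$.
Then $H^i_\mm(G)=0$ for $i<d$.
By the Auslander--Buchsbaum formula for complexes \cite{FI},
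the minimal free resolution of $G$ is concentrated in degrees $\ge0$.
Hence $Z(G[-1])=0$.
Applying \eqref{eq:Z} to the triangle $G[-1]\to C_M\to M\to G$, we get $Z(C_M)\cong M$ up to free summands.
Thus
\[
M\in\X\iff C_M\in\Y\iff H^i_\mm(M)=0\text{ for all $i<d$ with $i\notin\Sigma'$}.
\]
This says that $\X=\X_\Sigma$ for $\Sigma=\Sigma'\cap\{0,\dots,d-1\}$.
\end{proof}

\subsection{Associated primes and the one-dimensional case}\label{ss:one}
Here $R$ is a regular ring containing a field, of arbitrary dimension and not necessarily local.
We fix an E-closed subcategory $\X$ of $\catmod R$.

\begin{prp}\label{prp:ass}
If $\pp\in\Ass\X$ and $R/\pp$ is regular, then $R/\pp\in\X$.
\end{prp}
\begin{proof}
By Lemma \ref{lem:descent} and Fact \ref{fct:ass}(2), we may pass to the completion at a maximal ideal containing $\pp$.
So we may assume that $R=k[[t_1,\dots,t_e,z_1,\dots,z_c]]$ and $\pp=(z_1,\dots,z_c)$.
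We use the notation of Lemma \ref{lem:diff}.

Choose $M\in\X$ and $a\in M$ with $\ann a=\pp$.
By Krull's intersection theorem, the image of $a$ in $M_\pp/(z_1^N,\dots,z_c^N)M_\pp$ is nonzero for some $N$.
The ring $B_\pp$ is artinian and Gorenstein, so some homomorphism $M_\pp\to B_\pp$ does not kill $a$.
Clearing denominators, we obtain $\varphi\colon M\to B$ with $\varphi(a)\ne0$.
Since $\pp\varphi(a)=0$, we have $\varphi(a)=g\cdot(z_1\cdots z_c)^{N-1}$ for some nonzero $g\in A$.
Thus $u_g$ factors through $M$, and Lemma \ref{lem:diff} shows that $u_1$ factors through $\X$.

Finally, $u_1=A*\sigma$, where $\sigma$ is the inclusion of the socle of
$k[y_{e+1},\dots,y_{e+c}]/(y_{e+1}^N,\dots,y_{e+c}^N)$
and $y_{e+i}$ corresponds to $z_i$.
Theorem \ref{thm:nil} gives $A=R/\pp\in\X$.
\end{proof}

\begin{thm}\label{thm:Serre}
The subcategory $\X$ contains every module $L$ with $\Supp L\subseteq\Ass\X$.
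In particular, $\X$ is Serre if $\Ass\X$ is specialization-closed.
\end{thm}
\begin{proof}
It suffices to show that $R/\pp\in\X$ whenever $\Supp R/\pp\subseteq\Ass\X$.
By noetherian induction, we may assume that $R/\qq\in\X$ for all primes $\qq\supsetneq\pp$.
Proposition \ref{prp:ass}, applied to $R_\pp$ and its maximal ideal, gives $R_\pp/\pp R_\pp\in\X_{R_\pp}$.
By Lemma \ref{lem:descent}, there is $c\in\fa_\X(R/\pp)\setminus\pp$.
In the exact sequence
\[
0\to R/\pp\xrightarrow{c}R/\pp\to R/(\pp+cR)\to0,
\]
the first map factors through $\X$, and the last term belongs to $\X$ by the induction hypothesis.
Lemma \ref{lem:glue} with $r=s=\id_{R/\pp}$ yields $R/\pp\in\X$.

If $\Ass\X$ is specialization-closed, then it contains the support of every module in $\X$.
Hence $\X=\{L\mid\Supp L\subseteq\Ass\X\}$, which is Serre.
\end{proof}

\begin{thm}\label{thm:curve}
If $\pp\in\Ass\X$ and $\dim R/\pp\le1$, then $\catmod^\ass_{\{\pp\}}R\subseteq\X$.
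In particular, if every module in $\X$ has dimension at most one,
then $\X$ is the torsion-free class $\catmod^\ass_{\Ass\X}R$.
\end{thm}
\begin{proof}
The second assertion follows from the first and Fact \ref{fct:ass}(1).
Let $\Ass L=\{\pp\}$.
By Lemma \ref{lem:descent} and both parts of Fact \ref{fct:ass},
we may assume that $R$ is a power series ring over a field $k$.
The case of the maximal ideal is covered by Proposition \ref{prp:ass}, so let $\dim R/\pp=1$.

Choose a variable $t\notin\pp$, and write $R=A[[z_1,\dots,z_c]]$ with $A=k[[t]]$.
Then $L$ is a finite free $A$-module with commuting operators $z_1,\dots,z_c$.
Let $K'$ be a finite extension of $k((t))$ containing all their eigenvalues,
and let $A'$ be the integral closure of $A$ in $K'$.
As $A$ is complete, $A'$ is a complete discrete valuation ring that is finite over $A$.
Hence $R':=R\otimes_AA'=A'[[z_1,\dots,z_c]]$ is regular, and is finite free over $R$.
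By Lemma \ref{lem:descent}, it is enough to show that $L':=L\otimes_AA'$ belongs to $\X_{R'}$.

The operators $z_i$ preserve a complete flag in $L\otimes_AK'$.
Intersecting it with $L'$ gives a filtration whose factors are free of rank one over $A'$.
It is a filtration by $R'$-submodules, because the finite $A'$-algebra $R'/\ann L'$
is generated by the $z_i$, by Nakayama's lemma.
So each factor has the form $R'/\mathfrak P\cong A'$ for a prime ideal $\mathfrak P$.

The prime $\mathfrak P\cap R$ contains $\pp$ and does not contain $t$, so it equals $\pp$.
By incomparability, $\mathfrak P$ is minimal over $\pp R'$.
Thus $\mathfrak P\in\Ass\X_{R'}$ by Fact \ref{fct:ass}(2).
Since $R'/\mathfrak P$ is regular, it belongs to $\X_{R'}$ by Proposition \ref{prp:ass}.
Therefore $L'\in\X_{R'}$.
\end{proof}

\subsection{The two-dimensional case}\label{ss:two}
Here $R$ is a regular ring containing a field, with $\dim R\le2$.

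\begin{dfn}\label{dfn:adm}
For $\Phi\subseteq\Spec R$, let $\Phi^\circ$ be the set of primes $\mm$ of height two such that
the minimal prime contained in $\mm$ lies in $\Phi$, and no prime of height one contained in $\mm$ lies in $\Phi$.
A pair $(\Phi,\Psi)$ is \emph{admissible} if $\Psi\subseteq\Phi^\circ$.
For such a pair, we put
\[
\X_{\Phi,\Psi}:=\{M\in\catmod^\ass_\Phi R\mid H^1_\mm(M)=0\text{ for all }\mm\in\Psi\}.
\]
\end{dfn}

\begin{thm}\label{thm:dim2}
The assignment $(\Phi,\Psi)\mapsto\X_{\Phi,\Psi}$ is a bijection
from the admissible pairs to the E-closed subcategories of $\catmod R$.
Its inverse sends $\X$ to the pair
\[
\Phi=\Ass\X,\qquad\Psi=\{\mm\in\Phi^\circ\mid(\mm,1)\notin\LC(\X)\}.
\]
\end{thm}
\begin{proof}
Since $R$ is a finite product of domains, we may assume that it is a domain.
The subcategory $\X_{\Phi,\Psi}$ is E-closed.
It contains $R/\pp$ for every $\pp\in\Phi$.
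It also contains the ideal $\mm$ for every $\mm\in\Phi^\circ\setminus\Psi$, and $H^1_\mm(\mm)\ne0$.
So the stated formulas recover $(\Phi,\Psi)$ from $\X_{\Phi,\Psi}$.

Conversely, let $\X$ be E-closed, and define $(\Phi,\Psi)$ by these formulas.
Then $\X\subseteq\X_{\Phi,\Psi}$.
Take $L\in\X_{\Phi,\Psi}$, and let $T$ be its torsion submodule.
Since $\dim T\le1$ and $\Ass T\subseteq\Phi$, we have $T\in\X$ by Theorem \ref{thm:curve} and Fact \ref{fct:ass}(1).
It remains to prove that $F:=L/T$ is in $\X$.
We may assume $F\ne0$.
Then $(0)\in\Phi$, so $R\in\X$ by Proposition \ref{prp:ass}.

By Lemma \ref{lem:descent}, it suffices to show that $F_\mm\in\X_{R_\mm}$
for each maximal ideal $\mm$ at which $F$ is not free.
Such an $\mm$ has height two, and
\[
F_\mm\in\catmod_0R_\mm,\qquad H^0_\mm(F)=0,\qquad H^1_\mm(F)\ne0.
\]
By Theorem \ref{thm:punctured}, we only need a module in $\X_{R_\mm}\cap\catmod_0R_\mm$ whose first local cohomology is nonzero.
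Note that $H^2_\mm(T)=0$ forces $H^1_\mm(L)\ne0$, so $\mm\notin\Psi$.

Suppose first that $\mm\in\Phi^\circ$.
Then some $M\in\X$ has $H^1_\mm(M)\ne0$.
As $M_\mm$ has no associated prime of height one, it lies in $\catmod_0R_\mm$.

Suppose next that $\mm\notin\Phi^\circ$.
Then $\mm$ contains a prime $\pp\in\Phi$ of height one, and $R/\pp\in\X$ by Theorem \ref{thm:curve}.
Write $\pp R_\mm=(f)$, and extend $f$ to a system of parameters $f,g$ of $R_\mm$.
The exact sequence
\[
0\to R_\mm\xrightarrow{f}(f,g)\to R_\mm/(f)\to0
\]
shows that the ideal $(f,g)$ belongs to $\X_{R_\mm}$.
It is locally free on the punctured spectrum, and its first local cohomology is $R_\mm/(f,g)\ne0$.
\end{proof}

In the local case, the result can be compared with \cite[Theorem B]{KS}:
dropping closure under kernels adds exactly one subcategory.

\begin{cor}
Let $R$ be a two-dimensional regular local ring containing a field.
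An E-closed subcategory of $\catmod R$ is a torsion-free class, or $\add R$,
or the category of direct sums of a free module and a module of finite length.\qed
\end{cor}

\section{Singular rings and higher dimensions}

In this section, we prove the converse statements and Takahashi's conjecture.
The module in the next proposition is the artinian hypersurface quotient of \cite[Lemma 3.2]{BGP}.
We recall its construction in order to allow finite residue fields.
We write $\mu(M)$ for the minimal number of generators of $M$.

\begin{prp}\label{prp:sing}
Let $(R,\mm,k)$ be a local ring that is not regular.
There is a nonzero module $M$ of finite length such that $k\notin\gen M$ and $\mu(\mm M)=\mu(M)$.
\end{prp}
\begin{proof}
We may assume that $R$ is complete.
Write $R=P/I$, where $(P,\nn)$ is regular local and $0\ne I\subseteq\nn^2$.
Let $s\ge2$ be the largest integer with $I\subseteq\nn^s$, and choose $f\in I\setminus\nn^{s+1}$.

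Choose a finite free local $P$-algebra $P'$ with maximal ideal $\nn P'$,
whose residue field $k'$ has more than $s$ elements.
If $k$ is infinite, take $P'=P$.
Otherwise, adjoin a root of a monic lift of an irreducible polynomial of large degree.
Then $P'$ is regular.
The initial form of $f$ has degree $s$, so it does not vanish at some $k'$-rational point.
Hence there is a regular system of parameters $x_1,\dots,x_e$ of $P'$ such that
$f$ has valuation $s$ in the discrete valuation ring $D:=P'/(x_2,\dots,x_e)$.

It follows that $ID=fD$, so $M:=D/fD$ is an $R$-module of finite length.
As $s\ge2$, both $M/\mm M$ and $\mm M/\mm^2M$ are isomorphic to $k'$.
Thus $\mu(\mm M)=\mu(M)$.

The sequence $x_2,\dots,x_e$ is regular on $P'/fP'$, which is finite free over $Q:=P/(f)$.
So $M$ has finite projective dimension over $Q$, and hence so does every module in $\gen M$.
Since $Q$ is not regular, $k$ has infinite projective dimension over $Q$.
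Therefore $k\notin\gen M$.
\end{proof}

\begin{thm}\label{thm:conj}
A local ring $(R,\mm,k)$ has only trivial E-closed subcategories if and only if
it is an artinian hypersurface, that is, $R$ is artinian and $\mm$ is principal.
\end{thm}
\begin{proof}
The ``if'' part is due to Takahashi \cite{Tak11}.
If $\dim R>0$, then $\fl R$ is nontrivial.
Suppose that $R$ is artinian and $\mu(\mm)\ge2$, and take $M$ as in Proposition \ref{prp:sing}.
Then $\gen M$ is neither $0$ nor $\catmod R$.
A free module $F$ satisfies $\mu(\mm F)=\mu(\mm)\mu(F)$, so $M$ is not free.
Hence $\gen M\ne\add R$.
\end{proof}

\begin{thm}\label{thm:regular}
For a ring $R$ containing a field, conditions {\upshape(i)--(iv)} of Theorem \ref{A} are equivalent.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv): These are Theorems \ref{thm:Serre} and \ref{thm:curve}.

(iii)$\Rightarrow$(ii) and (iv)$\Rightarrow$(ii):
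Any set of maximal ideals is specialization-closed,
and a torsion-free class with such a set of associated primes is Serre \cite[Theorem 4.1]{Tak08}.

(ii)$\Rightarrow$(i):
Suppose that $R_\mm$ is not regular for a maximal ideal $\mm$.
The $R_\mm$-modules of finite length are the $R$-modules of finite length supported at $\mm$.
So Proposition \ref{prp:sing} gives a nonzero E-closed subcategory of such modules that does not contain $R/\mm$.
It is not Serre.
\end{proof}

\begin{thm}\label{thm:LC}
Let $R$ be a ring containing a field.
The map $\X\mapsto\LC(\X)$ is injective on the E-closed subcategories of $\catmod R$
if and only if $R$ is regular and $\dim R\le2$.
\end{thm}
\begin{proof}
We have $\Ass\X=\{\pp\mid(\pp,0)\in\LC(\X)\}$, so the ``if'' part follows from Theorem \ref{thm:dim2}.

Suppose that $R_\mm$ is not regular for a maximal ideal $\mm$, and take $M$ as in Proposition \ref{prp:sing}.
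Then $\gen M\ne\gen{R/\mm}$, although $\LC$ takes the value $\{(\mm,0)\}$ on both.

Suppose that $R$ is regular and has a maximal ideal $\mm$ of height $d\ge3$.
Choose a prime $\qq\subseteq\mm$ of height $d-1$, and put
\[
\X_1:=\gen{R,\,R/\qq},\qquad\X_2:=\gen{R,\,R/\qq,\,\mm}.
\]
The module $\mm$ agrees with $R$ at every other prime,
and $H^i_\mm(\mm)$ is nonzero only for $i=1$ and $i=d$.
Since $H^1_\mm(R/\qq)\ne0$ and $H^d_\mm(R)\ne0$, we have $\LC(\X_1)=\LC(\X_2)$.
On the other hand, $\qq$ has grade at least two, so $H^1_\qq$ vanishes on $R$.
It also vanishes on $R/\qq$, and hence on $\X_1$.
But $H^1_\qq(\mm)\cong R/\mm$.
Thus $\X_1\ne\X_2$.
\end{proof}

We close with an example showing that in large dimensions
the classification has to take account of the fundamental groups of subvarieties.

\begin{ex}\label{ex:abelian}
Let $A\subseteq\mathbb P^8_{\mathbb C}$ be an abelian surface, embedded by the cube of a principal polarization.
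Let $\pp$ be its ideal in $R=\mathbb C[x_0,\dots,x_8]$, and let $\mm$ be the irrelevant ideal.
For $L\in\Pic^0(A)$, we have $H^1(A,L(j))\ne0$ if and only if $j=0$ and $L$ is trivial \cite[\S8 and \S16]{Mum}.
Let $\Lambda$ be the infinite set of nontrivial torsion line bundles on $A$.
For $L\in\Lambda$, it follows that
\[
M_L:=\bigoplus_{j\in\mathbb Z}H^0(A,L(j))
\]
is a Cohen--Macaulay $R$-module with the same support as $R/\pp$.
So the subcategories $\gen{M_L\mid L\in T}$, for $\emptyset\ne T\subseteq\Lambda$, all have the same set $\LC$.
We claim that they are pairwise distinct.

Put $U_n:=\Spec(R/\pp^n)\setminus\{\mm\}$.
The pullback of $L\in\Lambda$ to $U_1$ is associated with a torsor under a finite group of roots of unity.
Finite \'etale covers lift uniquely along nilpotent thickenings \cite[Expos\'e I, 8.3]{SGA1},
so this pullback extends to a compatible system of line bundles $L_n$ on $U_n$.
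For a module $M$ killed by $\pp^n$, put
\[
F_L(M):=H^1(U_n,\widetilde M\otimes L_n^{-1}).
\]
This does not depend on $n$, and defines a half exact functor on the modules killed by a power of $\pp$.
Now $F_L(M_{L'})=\bigoplus_jH^1(A,L'\otimes L^{-1}(j))$ is nonzero exactly when $L'=L$.
Hence $M_L\in\gen{M_{L'}\mid L'\in T}$ if and only if $L\in T$.
\end{ex}

\begin{thebibliography}{IMST}
\bibitem[Aus]{Aus} M. Auslander, \emph{Modules over unramified regular local rings}, Illinois J. Math. 5 (1961), 631--647.
\bibitem[BGP]{BGP} B. Briggs, E. Grifo, J. Pollitz, \emph{Constructing non-proxy small test modules for the complete intersection property}, Nagoya Math. J. 246 (2022), 412--429.
\bibitem[DT]{DT} H. Dao, R. Takahashi, \emph{Classification of resolving subcategories and grade consistent functions}, Int. Math. Res. Not. IMRN (2015), 119--149.
\bibitem[Eno]{Eno} H. Enomoto, \emph{IE-closed subcategories of commutative rings are torsion-free classes}, preprint (2023).
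\bibitem[FI]{FI} H.-B. Foxby, S. Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. 331 (2003), 119--137.
\bibitem[Gab]{Gab} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.
\bibitem[HR]{HR} D. Happel, C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.
\bibitem[Hop]{Hop} M. J. Hopkins, \emph{Global methods in homotopy theory}, London Math. Soc. Lecture Note Ser. 117 (1987), 73--96.
\bibitem[IMST]{IMST} K. Iima, H. Matsui, K. Shimada, R. Takahashi, \emph{When is a subcategory Serre or torsion-free?}, Publ. Res. Inst. Math. Sci. 60 (2024), 831--857.
\bibitem[Kel]{Kel} B. Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl. Algebra 136 (1999), 1--56.
\bibitem[KS1]{KS} T. Kobayashi, S. Saito, \emph{When are KE-closed subcategories torsion-free classes?}, arXiv:2309.01044.
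\bibitem[KS2]{KS2} T. Kobayashi, S. Saito, \emph{Classifying KE-closed subcategories over a commutative noetherian ring}, arXiv:2509.05767.
\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.
\bibitem[Mum]{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.
\bibitem[Nee]{Nee} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992), 519--532.
\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem[SW]{SW} D. Stanley, B. Wang, \emph{Classifying subcategories of finitely generated modules over a Noetherian ring}, J. Pure Appl. Algebra 215 (2011), 2684--2693.
\bibitem[Tak1]{Tak08} R. Takahashi, \emph{Classifying subcategories of modules over a commutative noetherian ring}, J. Lond. Math. Soc. (2) 78 (2008), 767--782.
\bibitem[Tak2]{Tak11} R. Takahashi, \emph{When is there a nontrivial extension-closed subcategory?}, J. Algebra 331 (2011), 388--399.
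\end{thebibliography}

\end{document}
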